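\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\wb}[1]{\widehat{\widetilde{#1}}}
\newcommand{\ld}{\lambda}
\newcommand{\dd}{\delta}
\newcommand{\ven}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Solutions of arbitrary genus of the lattice Gel'fand--Dikii hierarchy and their completeness}
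\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} The elliptic direct linearisation of the lattice Boussinesq systems, due to Nijhoff, Sun and Zhang, is extended to every rank $N$ of the lattice Gel'fand--Dikii hierarchy and to Riemann surfaces of every genus. Two completeness theorems are then proved. First, every nondegenerate periodic solution, whatever its period and however singular its spectral curve, is gauge equivalent to one given by ratios of determinants of theta functions. Second, on an $a\times b$ rectangle with $a+b\ge N$, the generic solution is gauge equivalent to a $K$-soliton solution on a background of genus $g$ if and only if $3g+2K\ge (N-1)(a+b-1-N/2)$.

\section{Introduction}

Once an integrable lattice equation has been supplied with a family of exact solutions, it is natural to ask how much of the solution space that family fills. A good test case is the lattice Boussinesq (BSQ) equation
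\begin{align}\label{BSQ}
&\frac{P-Q}{u_{n+1,m+1}-u_{n+2,m}}-\frac{P-Q}{u_{n,m+2}-u_{n+1,m+1}}\nonumber\\
&\quad=(u_{n+1,m+2}-u_{n+2,m+1})(u_{n,m+1}-u_{n+2,m+2})-(u_{n,m+1}-u_{n+1,m})(u_{n,m}-u_{n+2,m+1}),
\end{align}
the member of rank $N=3$ of the lattice Gel'fand--Dikii (GD) hierarchy \cite{GD}. In terms of Weierstrass functions it has the solution
\[
u=n\zeta(\dd)+m\zeta(\ven)-\zeta(\xi_0+n\dd+m\ven),\qquad P-Q=\tfrac12\big(\wp'(\dd)-\wp'(\ven)\big).
\]
Nijhoff, Sun and Zhang \cite{NSZ} built a formal direct linearisation (DL) scheme on this seed, using elliptic cube roots of unity, and obtained elliptic multi-soliton solutions of \eqref{BSQ} and of its modified and Schwarzian companions. They left open the passage to higher genus, the explicit treatment of higher rank, and an elliptic version of the unfolded dispersion relation of \cite{ZZN}.

Elliptic solitons in rank two go back to \cite{NA}. More recent work, again in genus one, treats the Kadomtsev--Petviashvili (KP) equation and its reductions \cite{LSZ,SF} and further equations of Korteweg--de Vries (KdV) type \cite{LSZZ}. In higher genus, the construction of Krichever and Mumford \cite{Kr,Mu} solves the discrete KP equation \cite{KWZ}, finite genus solutions of the lattice potential KdV equation were found in \cite{CX}, and KP solitons on quasi-periodic backgrounds appear in \cite{Ko,Na}. Periodic problems for related reductions of discrete KP were integrated in \cite{Iw,ILP} by the method of \cite{vMM}. The solution in \cite{ILP} is for generic spectral curves, under either a coprimality assumption or a further technical condition.

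The present paper contains three results.
\begin{itemize}
\item Theorem 3.1 gives a DL scheme for every rank, every genus and every unfolding, under explicit hypotheses on the measure.
\item Theorem 4.1 characterises the nondegenerate solutions that come from an algebraic curve, and shows that all periodic ones do. It needs no smoothness of the spectral curve and no condition on the period.
\item Theorem 5.1 determines exactly which genera and soliton numbers suffice for the generic solution on a rectangle. For \eqref{BSQ} on an $a\times b$ rectangle the condition is $3g+2K\ge 2(a+b)-5$.
\end{itemize}
The theta function seed in Theorem 3.1 is the one that \cite{Kr,Mu} lead one to expect. The main new results are Theorems 4.1 and 5.1.

Our strategy is to replace addition formulae by properties of spaces of Laurent series, in the manner of Sato and of Segal and Wilson \cite{SW}. Section 2 sets up this description. Section 3 contains the DL scheme, section 4 the periodic problem, and section 5 the problem on a rectangle. Section 6 gives explicit formulae in genus one, and section 7 concludes. Appendix A lists the facts about theta functions that we use.

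\paragraph{Notation:} Throughout, $N\ge2$ and $P\neq Q$ are fixed, $l=n+m$, $\wt f=f_{n+1,m}$ and $\wh f=f_{n,m+1}$. Each relation written for $(\wt{\phantom{a}},P,\dd)$ is accompanied by its counterpart for $(\wh{\phantom{a}},Q,\ven)$. Solutions take finite complex values on $\ZZ^2$ or on a rectangle $0\le n\le a$, $0\le m\le b$ with $a,b\ge1$.

\section{Linear structure of the lattice GD hierarchy}

\subsection{The equations and their Lax pair}

The fields are $v_j,w_j$ ($0\le j\le N-2$), with $v_0=w_0=u$. Writing
\[
\langle w,v\rangle:=w_{N-2}-v_{N-2}-\sum_{i=0}^{N-3}w_iv_{N-3-i},
\]
the system of rank $N$ is
\begin{subequations}\label{GD}
\begin{align}
&\wh v_{j+1}-\wt v_{j+1}=-(\wh u-\wt u)\,\wb v_j\qquad(0\le j\le N-3),\label{GDa}\\
&\wh w_{j+1}-\wt w_{j+1}=(\wh u-\wt u)\,w_j\qquad(0\le j\le N-3),\label{GDb}\\
&(\wh u-\wt u)\,\langle w,\wb v\rangle=P-Q.\label{GDc}
\end{align}
\end{subequations}
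For $N=2$ this is the lattice potential KdV equation. For $N=3$, elimination of $v_1,w_1$ gives \eqref{BSQ}. For $\phi=(\phi_0,\dots,\phi_{N-1})^T$ we define $\wt\phi=L\phi$, and likewise $\wh\phi=M\phi$, by
\begin{equation}\label{Lax}
\wt\phi_j=\phi_{j+1}+\wt v_j\phi_0\quad(0\le j\le N-2),\qquad
\wt\phi_{N-1}+\sum_{i=0}^{N-2}w_i\wt\phi_{N-2-i}=(\ld-P)\phi_0 .
\end{equation}
Thus $\det L=\pm(\ld-P)$. The Lax pair of \cite{GD}, as reproduced in \cite{LN}, has parameters $p,q$ with $P=(-p)^N$, $Q=(-q)^N$. It is brought to the form \eqref{Lax} by multiplying the wave vector by $(1+p\mathsf S)^{-n}(1+q\mathsf S)^{-m}$, where $\mathsf S$ is the lower shift matrix. This amounts to an invertible affine change of the fields.

\paragraph{Lemma 2.1:} \textit{The system \eqref{GD} is equivalent to $\wh LM=\wt ML$.}

\pf Put $\Delta=\wh u-\wt u$. From \eqref{Lax}, $\wh\phi_j-\wt\phi_j=(\wh v_j-\wt v_j)\phi_0$ for $j\le N-2$, and
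\[
\wh\phi_{N-1}-\wt\phi_{N-1}=\Big[P-Q-\sum_{i=0}^{N-2}w_i(\wh v_{N-2-i}-\wt v_{N-2-i})\Big]\phi_0 .
\]
Rows $j\le N-2$ of the compatibility condition read $\wh\phi_{j+1}-\wt\phi_{j+1}+\Delta\wb v_j\phi_0=0$, so they are equivalent to \eqref{GDa} and \eqref{GDc}. When they hold, substituting $\wb\phi_j=\wt\phi_{j+1}+\wb v_j\wt\phi_0$ gives
\[
\Delta\Big(\wb\phi_{N-2}+\sum_{i=0}^{N-3}w_i\wb\phi_{N-3-i}\Big)=(\ld-P)\Delta\phi_0-(P-Q)\wt\phi_0=(\ld-P)\wh\phi_0-(\ld-Q)\wt\phi_0 .
\]
The last row states that the right-hand side equals $\sum_{i=0}^{N-2}(\wh w_i-\wt w_i)\wb\phi_{N-2-i}$. The linear forms $\wb\phi_j$ are independent, so this is \eqref{GDb}.\epf

\paragraph{Definition 2.1:} \textit{Two solutions are gauge equivalent if $L'=\wt{\mathsf G}L\mathsf G^{-1}$ and $M'=\wh{\mathsf G}M\mathsf G^{-1}$ for some lower unitriangular matrices $\mathsf G_{n,m}$ independent of $\ld$. A solution is nondegenerate if $\langle w,\wt{\wt v}\rangle$ and $\langle w,\wh{\wh v}\rangle$ vanish nowhere.}

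\medskip
A gauge transformation fixes $\phi_0$. Since $\wh\phi_0-\wt\phi_0=(\wh u-\wt u)\phi_0$, it changes $u$ only by a function of $n+m$.

\subsection{Nets of Laurent series}

Let $\KK=\CC((k^{-1}))$ and $\ld=k^N$. The degree of a nonzero series is the exponent of its leading term.

\paragraph{Definition 2.2:} \textit{A net is a family of subspaces $\cW=\cW_{n,m}\subset\KK$ such that}
\begin{itemize}
\item[(N1)] $(\ld-P)\cW\subset\wt\cW\subset\cW$ \textit{and} $(\ld-Q)\cW\subset\wh\cW\subset\cW$;
\item[(N2)] \textit{the degrees of the nonzero elements of $\cW_{n,m}$ are exactly $l,l+1,l+2,\dots$.}
\end{itemize}
By (N2), $\cW$ has a unique basis of the form
\begin{equation}\label{basis}
\phi_j=k^l\Big(k^j+\sum_{i\ge0}U_{j,i}k^{-i-1}\Big),\qquad j\ge0 .
\end{equation}

\paragraph{Lemma 2.2:} {\it
(a) For any net, $v_j=U_{j,0}$ and $w_j=U_{0,j}$ solve \eqref{GD}, the $\phi_j$ solve \eqref{Lax}, and
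\begin{equation}\label{Urel}
\wt U_{j,i+1}=U_{j+1,i}+\wt U_{j,0}U_{0,i}.
\end{equation}
(b) Every solution is gauge equivalent to the solution of a net contained in $\CC(k)$.\\
(c) A $\CC[\ld]$-linear map that preserves leading terms, up to a common constant factor, takes a net to a net with gauge equivalent solution.\\
(d) The solution is nondegenerate if and only if all quotients $\cW_{n,m}/\cW_{n+r,m}$ and $\cW_{n,m}/\cW_{n,m+r}$ are cyclic $\CC[\ld]$-modules. It is enough to check $r=2$.}

\pf (a) Expanding $\wt\phi_j\in\cW$ and $(\ld-P)\phi_0\in\wt\cW$ in the bases \eqref{basis} gives \eqref{Lax} and \eqref{Urel}. As $\phi_0,\dots,\phi_{N-1}$ are independent over $\CC(\ld)$, Lemma 2.1 applies.

(b), (c) Any $N$ elements of $\cW$ with leading terms $k^l,\dots,k^{l+N-1}$ form a $\CC[\ld]$-basis, which we call monic. Two monic bases differ by a constant lower unitriangular matrix. This proves (c). Given a solution, put $\phi_j=k^j$ at the origin and propagate by \eqref{Lax}. At each step, forwards or backwards, $\phi_j$ keeps the leading term $k^{l+j}$. The $\CC[\ld]$-spans of these vectors therefore form a net, in which they are monic bases.

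(d) At $\ld=P$, the kernel of $\wt L$ is spanned by $(1,-\wt{\wt v}_0,\dots,-\wt{\wt v}_{N-2})^T$, and the image of $L$ is the hyperplane given by the last equation of \eqref{Lax}. They are transversal exactly when $\langle w,\wt{\wt v}\rangle\ne0$. In that case every product of consecutive matrices $L$ has corank one at $P$, which says that the corresponding quotient is cyclic. Otherwise $\wt LL$ has corank two.\epf

For $N=3$, equations \eqref{GDc} and \eqref{Urel} show that $(u,-v_1,w_1)$ solves Hietarinta's system B-2 \cite{H}, which is the form used in \cite{NSZ}.

\section{Direct linearisation on a Riemann surface}

\subsection{Roots of unity and the Cauchy kernel}

Let $\cC$ be a compact connected Riemann surface of genus $g$, and let $\ld$ be a meromorphic function whose only pole, at a point $\infty$, has order $N$. Fix a branch $k=\ld^{1/N}$ near $\infty$, and put $\cC^\circ=\cC\setminus\{\infty\}$. Let $\dd,\ven$ be unramified points with $\ld(\dd)=P$ and $\ld(\ven)=Q$. In the notation of Appendix A, let $e_\dd(x)$ be the constant multiple of $E(x,\dd)/E(x,\infty)$ with expansion $k+p_\dd+O(k^{-1})$.

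\paragraph{Remark:} The points $\omega_0=\dd,\omega_1,\dots,\omega_{N-1}$ of the fibre of $\ld$ through $\dd$ play the role of the $N^{\rm th}$ roots of unity. By Abel's theorem they have lifts with $\sum\cA(\omega_j)=0$. Comparing divisors and leading terms then gives $\prod_je_{\omega_j}(x)=\ld(x)-\ld(\dd)$. For $g=1$ and $\ld$ proportional to $\wp^{(N-2)}$, this is the relation that defines the elliptic roots of unity in \cite{NSZ}.

\medskip
We set
\begin{equation}\label{Omega}
\rho=e_\dd^{\,n}e_\ven^{\,m},\qquad \xi=\xi_0+n\cA(\dd)+m\cA(\ven),\qquad
\Omega(x,y)=\frac{\rho(x)}{\rho(y)}\,S_\xi(x,y),
\end{equation}
and assume that $\theta(\xi)\ne0$ at the lattice points considered. The kernel $\Omega$ is a lattice version of the Cauchy--Baker--Akhiezer kernel of Grinevich and Orlov \cite{GO}. In $x$ it is a section of the fixed bundle $\cL=\cL_{\xi_0}$. Near $\infty$ we trivialise half-differentials by $\sqrt{dk}$, so that a section is holomorphic there exactly when it is $O(k^{-1})$.

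Let $\cW^0_{n,m}$ be the space of meromorphic sections of $\cL$ whose divisor on $\cC^\circ$ is at least $n\dd+m\ven$. Their expansions at $\infty$ form a net. Indeed, (N1) is clear, and (N2) follows from the Riemann--Roch theorem because $\cL(l\infty-n\dd-m\ven)\cong\cL_\xi$ has degree $g-1$ and no sections. With $k'=k(y)$, the quantities \eqref{basis} of this net are read off from
\[
\Omega(x,y)=\Big(\frac{k}{k'}\Big)^l\Big(\frac1{k-k'}-\sum_{i,j\ge0}U^0_{j,i}\,k^{-i-1}k'^{-j-1}\Big)=-\sum_{j\ge0}\phi^0_j(x)\,k'^{-l-j-1}\qquad(y\to\infty).
\]
In particular, if $h(x)=1+O(k^{-2})$ is the normalised multiple of $1/E(x,\infty)$, then
\begin{equation}\label{seed}
\phi^0_0(x)=\rho(x)h(x)\frac{\theta(\xi+\cA(x))}{\theta(\xi)},\qquad u^0=np_\dd+mp_\ven+\partial\log\theta(\xi),
\end{equation}
where $\partial$ is the derivative along the vector $d\cA/d(k^{-1})$ at $\infty$.

For fixed $y\neq\infty,\dd,\ven$, the section $\Omega(\cdot,y)$ has divisor at least $n\dd+m\ven-y$ on $\cC^\circ$. Its residue at $y$ does not depend on $n,m$, and at $\infty$ it has an expansion $\sum_{i\ge0}\psi^0_i(y)k^{l-1-i}$. Cancelling the pole at $y$ in two ways, we get
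\begin{equation}\label{Fay}
\wt\Omega(\cdot,y)-\Omega(\cdot,y)=\wt\psi^0_0(y)\,\phi^0_0,\qquad
(\ld-P)\,\Omega(\cdot,y)-(\ld(y)-P)\,\wt\Omega(\cdot,y)\in\wt\cW^0 .
\end{equation}
The first of these relations is Fay's trisecant identity.

\subsection{The integral equation}

Let $X,Y$ be disjoint compact subsets of $\cC^\circ\setminus\{\dd,\ven\}$, and fix trivialisations of the bundles over them. Let $\mu$ be a finite complex Borel measure on $X\times Y$ supported on $\ld(x')=\ld(y')$. Define
\[
(Tf)(x)=\iint\Omega(x,y')f(x')\,d\mu(x',y'),\qquad \tau=\theta(\xi)\det(1+T),
\]
where $\det$ is the Fredholm determinant of this continuous kernel. If $\tau\ne0$, the equation $(1+T)f=f^0$ has a unique continuous solution on $X$, and $f=f^0-Tf$ extends it. Hence $1+T$ is a bijection of the space of meromorphic sections on $\cC\setminus Y$ without poles on $X$.

\paragraph{Theorem 3.1:} {\it Suppose that $\theta(\xi)$ and $\tau$ do not vanish on the lattice domain. Let $\phi_j$ solve $\phi_j+T\phi_j=\phi^0_j$, and put
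\begin{equation}\label{UDL}
U_{j,i}=U^0_{j,i}-\iint\phi_j(x')\,\psi^0_i(y')\,d\mu(x',y').
\end{equation}
Then $v_j=U_{j,0}$, $w_j=U_{0,j}$ is a nondegenerate solution of \eqref{GD}, and}
\begin{equation}\label{utau}
\wh u-\wt u=e_\ven(\dd)\,\frac{\tau\,\wb\tau}{\wt\tau\,\wh\tau}\,.
\end{equation}

\pf Integrate \eqref{Fay} against $f(x')\,d\mu$ and use $\ld(x')=\ld(y')$. The integrands lie in fixed finite-dimensional spaces, so for every $f$
\begin{equation}\label{comm}
(1+\wt T)f-(1+T)f\in\cW^0,\qquad (1+\wt T)(\ld-P)f-(\ld-P)(1+T)f\in\wt\cW^0 .
\end{equation}
Hence the spaces $\cW=(1+T)^{-1}\cW^0$ inherit (N1) from $\cW^0$. Since $Tf=O(k^{l-1})$, their basis $\phi_j$ has the form \eqref{basis} with coefficients \eqref{UDL}. They thus form a net, and Lemma 2.2(a) applies.

By \eqref{Fay}, $\wt T-T$ has rank one, so
\[
\frac{\det(1+\wt T)}{\det(1+T)}=1+\iint\phi_0(x')\,\wt\psi^0_0(y')\,d\mu .
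\]
By \eqref{Fay} again, $\Omega(x,y')/\phi^0_0(x)\to-\wt\psi^0_0(y')$ as $x\to\dd$. The right-hand side above is therefore the value of $\phi_0/\phi^0_0$ at $\dd$, and $\phi_0/(\rho h)$ takes the value $\wt\tau/\tau$ there. Dividing $\wh\phi_0-\wt\phi_0=(\wh u-\wt u)\phi_0$ by $\rho h$ and setting $x=\dd$ gives \eqref{utau}. Finally, $(\ld-P)\phi_0$ has order exactly $n+1$ at $\dd$, so it is not in $\cW_{n+2,m}$. Thus $\cW_{n,m}/\cW_{n+2,m}$ is cyclic, and likewise in the other direction.\epf

When $\mu$ consists of $K$ atoms $(x_i,y_i)$, we call the result a \emph{$(g,K)$-solution}. It describes $K$ solitons on the background \eqref{seed}. If the $y_i$ are distinct, $\cW_{n,m}$ consists of the sections with divisor at least $n\dd+m\ven-\sum y_i$ on $\cC^\circ$ whose residue at $y_i$ is a prescribed multiple of their value at $x_i$. Moreover $\tau=0$ exactly when this space has a nonzero element of degree less than $l$.

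\subsection{The modified and Schwarzian BSQ systems}

Take distinct points $x_*,y_*$ outside $X\cup Y\cup\{\infty,\dd,\ven\}$, and put $A=\ld(y_*)$, $B=\ld(x_*)$. Let $\cK=(1+T)^{-1}\Omega(\cdot,y_*)$, with expansion $\sum_{i\ge0}\psi_ik^{l-1-i}$. By \eqref{Fay} and \eqref{comm}, the left-hand sides of
\begin{equation}\label{Krel}
\wt\cK-\cK=\wt\psi_0\,\phi_0,\qquad(\ld-P)\cK-(A-P)\wt\cK=\sum_{i=0}^{N-2}\psi_i\,\wt\phi_{N-2-i}
\end{equation}
lie in $\cW$ and $\wt\cW$ respectively. The right-hand sides are their expansions in the bases \eqref{basis}.

\paragraph{Corollary 3.1:} {\it For $N=3$, the quantities $W=\phi_0(x_*)$, $Z=-\phi_1(x_*)$, $V=\psi_0$ and $H=-\cK(x_*)$ solve the modified system (A-2 in \cite{H})
\[
Z=\wt uW-\wt W=\wh uW-\wh W,\qquad \wb Z=u\wb W+\frac{(P-B)\wh W-(Q-B)\wt W}{\wh u-\wt u},
\]
and the Schwarzian system (C-3 in \cite{H})}
\begin{gather*}
H-\wt H=\wt VW,\qquad H-\wh H=\wh VW,\\
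\big(V\wb W-(A-B)H\big)(\wh W-\wt W)=W\big[(P-A)\wt V\wh W-(Q-A)\wh V\wt W\big].
\end{gather*}

\pf The modified system consists of the first equation of \eqref{Lax} and the last display in the proof of Lemma 2.1, evaluated at $x_*$. At the same point, \eqref{Krel} gives $H-\wt H=\wt VW$ and
\[
(A-B)H+(P-A)\wt VW=V\wb W+(\psi_1-\wb uV)\wt W .
\]
It remains to eliminate $\psi_1-\wb uV$ between this relation and its counterpart.\epf

\section{Determinantal solutions and the periodic problem}

\subsection{Solutions of finite type}

To reach all periodic solutions we must allow solitons to coalesce, and we must allow $\ld$ to have several poles. In this section, therefore, $\ld$ is any function of degree $N$ on a compact connected $\cC$. We write $D_\infty$ for its polar divisor and $\cC^\circ$ for the complement of its poles. The points $\dd,\ven$ and the spaces $\cW^0_{n,m}$ are defined as before, for an arbitrary line bundle $\cL$. We need two further ingredients.
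\begin{itemize}
\item Independent linear functionals $\ell_1,\dots,\ell_K$, each a finite combination of Taylor coefficients at points of $\cC^\circ\setminus\{\dd,\ven\}$, whose span is stable under $\ell\mapsto\ell(\ld\,\cdot)$. Conditions of this kind are familiar from Wilson's work in genus zero \cite{Wi}.
\item A \emph{framing}, that is, a $\CC(\ld)$-linear map $\iota$ from the meromorphic sections of $\cL$ to $\KK$ which takes a basis to a basis over $\CC((\ld^{-1}))$. It identifies $\KK$ with the space of formal Laurent germs of $\cL$ along $D_\infty$.
\end{itemize}
The spaces
\begin{equation}\label{ft}
\cW_{n,m}=\iota\{f\in\cW^0_{n,m}:\ \ell_1(f)=\dots=\ell_K(f)=0\}
\end{equation}
satisfy (N1). If they satisfy (N2), we say that the resulting solution is \emph{of finite type}.

Such a solution can be written down explicitly. Twisting $\cL$ by a multiple of $D_\infty$ does not affect \eqref{ft}. We may thus assume that $\deg\cL\ge2g+N$, and that the space $\mathcal O_\infty\subset\KK$ of germs without poles contains all series of degree less than $N$. Let $\ell_{K+1},\dots,\ell_J$ be independent functionals on $\mathcal O_\infty$ that cut out these series, and let $\ell_{J+i}$ be the coefficient of $k^{N-i}$ for $i\ge1$. Write $l=Nr+N-j$ with $1\le j\le N$. We apply all functionals of index greater than $K$ to $\ld^{-r}f$.

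The bundle $\cL_{n,m}=\cL(rD_\infty-n\dd-m\ven)$ has $H^1=0$, so $\iota\cW^0_{n,m}+\ld^r\mathcal O_\infty=\KK$. Hence (N2) holds exactly when
\[
(\ell_1,\dots,\ell_{J+j}):\ H^0(\cL_{n,m})\to\CC^{J+j}
\]
is bijective. This forces $\deg\cL=g-1+J+N$. Write $\cL=\cL_{\xi_0}(y_1+\dots+y_{J+N})$ with auxiliary points $y_i$, and put
\[
\mathsf d=n\dd+m\ven-rD_\infty-\sum_{i>J+j}y_i,\qquad F_i(x)=E(x,\mathsf d)\,S_{\xi_0+\cA(\mathsf d)}(x,y_i).
\]
For each $(n,m)$, no nonzero section of $\cL_{n,m}$ vanishes at $J+j$ general points. So the $y_i$ can be chosen distinct and such that $\theta(\xi_0+\cA(\mathsf d))\ne0$ on the whole lattice. Then $F_1,\dots,F_{J+j}$ is a basis of $H^0(\cL_{n,m})$, and Cramer's rule gives
\begin{equation}\label{det}
U_{0,i}=\frac{[\ell_1,\dots,\ell_{J+j-1},\ell_{J+j+1+i}]}{[\ell_1,\dots,\ell_{J+j-1},\ell_{J+j}]}\,.
\end{equation}
Here a bracket denotes the determinant of the values of the listed functionals on $F_1,\dots,F_{J+j}$. Its size is at most $J+N$ for all $n,m$. The other $U_{j,i}$ follow from \eqref{Urel}.

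The formula simplifies in the setting of section 3, with $\theta(\xi)\ne0$ on $\ZZ^2$, if $\iota$ is $k^{-K}$ times the expansion at $\infty$. The shifts $\phi^0_0(n+i,m)$, $i\ge0$, form a basis of $\cW^0_{n,m}$. Let $\mathbf c_i$ be the column of values of $\ell_1,\dots,\ell_K$ on $\phi^0_0(n+i,m)$. Then
\begin{equation}\label{cas}
u_{n,m}=u^0_{n+K,m}-\frac{|\mathbf c_0,\dots,\mathbf c_{K-2},\mathbf c_K|}{|\mathbf c_0,\dots,\mathbf c_{K-2},\mathbf c_{K-1}|}\,,
\end{equation}
the fraction being absent for $K=0$. We call these the \emph{Casoratian solutions}.

\subsection{Completeness}

\paragraph{Theorem 4.1:} {\it For a nondegenerate solution of \eqref{GD} on $\ZZ^2$, the following are equivalent:
\begin{itemize}
\item[(i)] it is gauge equivalent to a solution of finite type;
\item[(ii)] there are matrices $R_{n,m}$, polynomial in $\ld$, with $\wt RL=LR$ and $\wh RM=MR$, which have a simple eigenvalue for generic $\ld$.
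\end{itemize}
If $N$ is prime, it suffices in (ii) that $R$ is not scalar. Both conditions hold if the solution is periodic, or only gauge equivalent to its translate, with period $(a,b)\in\ZZ^2\setminus\{0\}$. If moreover $\gcd(a+b,N)=1$, it is gauge equivalent to a Casoratian solution.}

\pf Assume (i). Take a function regular on $\cC^\circ$ that generates the function field over $\CC(\ld)$. Multiply it by a polynomial in $\ld$, so that it vanishes to high order at the points that occur in $\ell_1,\dots,\ell_K$. Multiplication by this function preserves all the spaces \eqref{ft} and has irreducible characteristic polynomial. This gives (ii).

For the remaining assertions we use the net in $\CC(k)$ constructed in Lemma 2.2(b).

\smallskip\noindent\emph{Step 1: splitting at $\ld=P$.} Let $z=\ld-P$, $\fo=\CC[[z]]$ and $\Lambda_n=\cW_{n,m}\otimes_{\CC[\ld]}\fo$. This module is independent of $m$, because $\ld-Q$ is a unit of $\fo$. By Lemma 2.2(d), $\Lambda_{-r}/\Lambda_r\cong\fo/z^{2r}$. The Smith normal form then gives $\Lambda_n=z^n\fo\,\mathbf e_r\oplus\cH_r$ for $|n|\le r$, with some vector $\mathbf e_r$ and some submodule $\cH_r$. So $\Lambda_0/z^r\Lambda_0$ is the direct sum of the images of $z^r\Lambda_{-r}$ and $\Lambda_r$, which are free over $\fo/z^r$ of ranks $1$ and $N-1$. These decompositions are compatible as $r$ grows, and in the limit
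\begin{equation}\label{split}
\Lambda_n=z^n\fo\,\mathbf e\oplus\cH\quad(n\in\ZZ),\qquad \fo\,\mathbf e=\bigcap_nz^{-n}\Lambda_n,\qquad\cH=\bigcap_n\Lambda_n .
\end{equation}
An element of $\cW_{0,0}\cap\cH$ lies in every $\cW_{n,0}$. By (N2), therefore,
\begin{equation}\label{key}
\cW_{0,0}\cap\cH=0 .
\end{equation}

\noindent\emph{Step 2: the curve.} The matrices in (ii) represent one $\CC(\ld)$-linear map $R$ of $\CC(k)$ that preserves every $\cW_{n,m}$. By \eqref{split} it preserves $\fo\,\mathbf e$ and $\cH$. Let $\chi$ be the minimal polynomial over $\CC(\ld)$ of its eigenvalue on $\mathbf e$, with denominators cleared. Then $\chi(R)$ maps $\cW_{0,0}$ into $\cW_{0,0}\cap\cH$, so $\chi(R)=0$. Thus $\CC(\ld)[R]$ is a field, and the characteristic polynomial of $R$ is proportional to a power of $\chi$. If $R$ has a simple eigenvalue, or if $N$ is prime and $R$ is not scalar, it follows that $\deg\chi=N$. The field is then the function field of a connected $N$-sheeted covering $\cC$, and $\CC(k)$ is one-dimensional over it.

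\smallskip\noindent\emph{Step 3: the bundle and the functionals.} The module generated by $\cW_{0,0}$ over the ring of regular functions on $\cC^\circ$ is a fractional ideal. It is therefore the space $\cW^0_{0,0}$ of a line bundle $\cL$ whose meromorphic sections are the elements of $\CC(k)$. We take this identification as the framing.

The completion of $\CC(k)$ at $\ld=P$ is the direct sum of the spaces of Laurent germs at the points over $P$. As $\chi$ is separable, these summands are the minimal $R$-invariant subspaces. So $\mathbf e$ spans the summand of an unramified point $\dd$, and $\cH$ spans the others. By \eqref{split}, $\Lambda_n$ is described by vanishing to order at least $n$ at $\dd$, together with finitely many conditions at the other points of the fibre that do not depend on $n$. The same holds over $Q$. Over the other values of $\ld$, the completion of $\cW_{n,m}$ is independent of $n,m$. It has finite codimension in that of $\cW^0_{0,0}$, and equals it for all but finitely many values.

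A finitely generated $\CC[\ld]$-submodule of $\CC(k)$ is determined by its completions. Hence the net has the form \eqref{ft}. The span of the functionals is stable under $\ld$ because the completions are modules. This proves (i).

\smallskip\noindent\emph{Step 4: periodic solutions.} The vectors $\phi_{n+a,m+b}$ and $\mathsf G_{n,m}\phi_{n,m}$ solve the same Lax equations. So a single $\CC(\ld)$-linear map $R_0$ takes the components of the second to those of the first. It satisfies $R_0\cW_{n,m}=\cW_{n+a,m+b}$, and it multiplies all leading terms by $k^{a+b}$. By symmetry we may assume that $a\neq0$. By \eqref{split}, $R_0\cH=\cH$ and $R_0\,\fo\,\mathbf e=z^a\fo\,\mathbf e$. The eigenvalues on $\cH$ have order zero in $z$, and the one on $\mathbf e$ has order $a$, so the latter is simple. Hence $R=(\ld-P)^{|a|}(\ld-Q)^{|b|}R_0$ satisfies (ii).

\smallskip\noindent\emph{Step 5: the coprime case.} Every function on $\cC$ has the form $\sum_{i<N}r_i(\ld)R_0^i$, and the terms of this sum change degrees by amounts that are distinct modulo $N$. So each nonzero function multiplies all leading terms by a fixed monomial. Minus the degree of that monomial is a discrete valuation onto $\ZZ$, with value $-N$ on $\ld$. It is the order at a point $\infty$, which must be the only pole of $\ld$. For a suitable branch of $\ld^{1/N}$, the monomial is the leading term of the function at $\infty$.

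By Lemma 2.2(c), we can now replace the framing by $k^{-K_1}$ times the expansion at $\infty$, for some integer $K_1$. We can also allow simple poles at $g$ general points, add the $g$ conditions that remove them, and twist at $\infty$. This makes $\cL=\cL_{\xi_0}$ with $\theta(\xi)\ne0$ on $\ZZ^2$. The conditions cut out a subspace of codimension $K$, so (N2) forces $K_1=K$.\epf

\paragraph{Remark:} Coverings with several poles cannot be avoided. By \eqref{key}, a $\CC(\ld)$-linear map that preserves the net is determined by its eigenvalue on $\mathbf e$. All such maps therefore commute, and a solution of finite type determines its covering $(\cC,\ld)$. Now take $N=2$, $\ld=t+t^{-1}$ on the $t$-sphere, a general $\dd$, $\ven=\dd^{-3}$ and $K=0$. Let $\iota$ send a basis of ${\rm span}(1,t)$ to $1,k$. For $l$ even, (N2) always holds, and for each $(n,m)$ with $l$ odd it holds for a general basis. So we obtain a net. The function $\nu=(t-\dd)^3(t-\ven)/t^2$ satisfies $\nu/\ld^2=1$ at both poles. By Lemma 2.2(c), the solution has period $(3,1)$ up to gauge.

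\section{The generic solution on a rectangle}

\subsection{The space of solutions}

Consider the rectangle $0\le n\le a$, $0\le m\le b$, and put
\[
s=a+b,\qquad\mathbb A=\CC[\ld]\big/\big((\ld-P)^a(\ld-Q)^b\big),\qquad\cJ=\mathbb A^{N-1}\cong\CC^{(N-1)s}.
\]
For a nondegenerate solution, Lemma 2.2(d) gives $\cW_{0,0}/\cW_{a,b}\cong\mathbb A$. Take a monic basis $\phi_j$ of $\cW_{0,0}$. The class of $\phi_0$ generates the quotient, since $\phi_0$ lies in neither $\cW_{1,0}$ nor $\cW_{0,1}$. Hence $\phi_j\equiv f_j\phi_0$ for a unique point $f=(f_1,\dots,f_{N-1})\in\cJ$, with $f_0=1$. This point determines the net up to gauge:
\[
\cW_{n,m}=\Big\{\sum c_j(\ld)\phi_j:\ \sum c_jf_j\equiv0\ \bmod\ (\ld-P)^n(\ld-Q)^m\Big\}.
\]
Conversely, with $\phi_j=k^j$, this formula defines a net for all $f$ in a Zariski open set $\cJ^\circ$, since (N2) is the non-vanishing of one determinant for each $(n,m)$.

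The gauge classes of nondegenerate solutions are thus the orbits of the lower unitriangular group in $\cJ^\circ$. Let $\mathcal Z_{g,K}$ be the union of the orbits of the $(g,K)$-solutions.

\paragraph{Theorem 5.1:} {\it Let $s\ge N$ and
\[
d=(N-1)\Big(s-1-\frac N2\Big).
\]
If $3g+2K\ge d$, then $\mathcal Z_{g,K}$ contains a dense Zariski open subset of $\cJ$. If $3g+2K<d$, it is contained in a proper algebraic subset. In particular, the least genus for which the seed solutions give the generic solution is $\lceil d/3\rceil$.}

\medskip
The second assertion is a dimension count. By the Riemann--Hurwitz formula, $\ld$ has at most $2g+N-1$ finite critical values. They determine $(\cC,\ld,k,\dd,\ven)$ up to finitely many choices. The bundle contributes $g$ parameters, the atoms and their weights $2K$, and the monic basis $N(N-1)/2$. These data form finitely many algebraic families, built from Hurwitz spaces \cite{RW} and relative Picard varieties. The point $f$ depends algebraically on them, being obtained by linear algebra in spaces of sections. By Chevalley's theorem $\mathcal Z_{g,K}$ is constructible, and
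\[
\dim\mathcal Z_{g,K}\le3g+2K+\tfrac12(N-1)(N+2)=\dim\cJ+3g+2K-d .
\]
For the first assertion it now suffices to show that $\mathcal Z_{g,K}$ is Zariski dense. We do so by examining it near a solution of genus zero.

\subsection{Small handles and small solitons}

Fix a monic polynomial $G(t)$ of degree $N$ with $N-1$ distinct critical values, all different from $P$ and $Q$. Its monodromy group is transitive and generated by transpositions, so it is the full symmetric group. The plane curve
\[
\cD:\quad D(t,t'):=\frac{G(t)-G(t')}{t-t'}=0
\]
is therefore irreducible. Choose $p,q$ with $G(p)=P$ and $G(q)=Q$, and put $\pi(t)=(t-p)^a(t-q)^b$. The substitution $\ld=G(t)$ identifies $\mathbb A$ with $\CC[t]/(\pi)$. The seed of genus zero has the monic basis $\phi_j=t^j$, which gives a point $f^0\in\cJ^\circ$.

A tangent vector at $f^0$ is a vector $(\dot\phi_j)\in\mathbb A^N$, taken modulo $\mathbb A\cdot(1,t,\dots,t^{N-1})$. Let $\mathcal T_0$ be spanned by the following vectors:
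\begin{itemize}
\item the changes of monic basis, for which one component is $\dot\phi_j=t^i$ with $i<j$ and the others vanish;
\item the changes of $G$, for which $\dot\phi_j=-jt^{j-1}\dot G/G'$ with $\deg\dot G\le N-2$.
\end{itemize}
For $(x,y)\in\cD$ with $x\ne y$ and $G(y)\ne P,Q$, let $\Upsilon(x,y)$ be the tangent vector
\[
\dot\phi_j=-\frac{\pi(y)}{(x-y)^2}\,\frac{x^j}{t-y}\,.
\]
We consider the vectors
\begin{equation}\label{Psi}
\Psi=\mathbf t+\sum_{i=1}^{g+K}\alpha_i\Upsilon(x_i,y_i)+\sum_{i=1}^g\beta_i\Upsilon(y_i,x_i),\qquad\mathbf t\in\mathcal T_0,\quad(x_i,y_i)\in\cD .
\end{equation}
Here the $\alpha_i,\beta_i$ are nonzero, and the numbers $\ld_i=G(x_i)$ are distinct regular values of $G$, different from $P$ and $Q$.

\paragraph{Lemma 5.1:} \textit{Each vector \eqref{Psi} is the initial velocity of a holomorphic arc $f(\gamma)$ with $f(0)=f^0$ and $f(\gamma)\in\mathcal Z_{g,K}$ for small $\gamma\ne0$.}

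\pf Put $\beta_i=0$ for $i>g$. Around $x_i$ and $y_i$ take disjoint small discs $|z|\le r$ in the coordinate $z=G(t)-\ld_i$. For small $\gamma$ and $|z|\ge r/2$, let $\eta_i(z)=\gamma/z+O(\gamma^3)$ be the small root of
\begin{equation}\label{handle}
\gamma\alpha_i\beta_i\,\eta^2-z\eta+\gamma=0 .
\end{equation}
Given a polynomial $\mathsf p(t)$, we seek a function $\phi=\mathsf p+O(t^{-1})$ holomorphic outside the discs $|z|\le r/2$, and functions $\chi=(\chi_{x_i},\chi_{y_i})$ holomorphic in $|z|<r$, such that on the annuli $r/2<|z|<r$
\begin{equation}\label{glue}
\phi=\chi_{x_i}+\beta_i\eta_i\chi_{y_i}\ \text{ around }x_i,\qquad\phi=\chi_{y_i}+\alpha_i\eta_i\chi_{x_i}\ \text{ around }y_i .
\end{equation}
Write this as $\phi=\chi+\mathsf B\chi$. Let $\mathsf C$ be the Cauchy integral over the circles $|z|=r/2$, normalised to reproduce functions that are holomorphic outside them and vanish at infinity. The problem is equivalent to
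\[
\phi=\mathsf p+\mathsf C\mathsf B\chi,\qquad\chi=\mathsf p+(\mathsf C-1)\mathsf B\chi .
\]
The operator $(\mathsf C-1)\mathsf B$ acts on the functions of $z$ that are continuous on the closed discs and holomorphic inside. Its norm is $O(\gamma)$, and it depends holomorphically on $\gamma$ and on $G$, the $\ld_i$ being held fixed. The Neumann series therefore gives a unique solution, holomorphic in $(\gamma,G)$. For $\mathsf p=t^j$ it is
\begin{equation}\label{first}
\phi_j=t^j+\gamma\sum_i\Big(\frac{\alpha_i\,x_i^j}{G'(y_i)(t-y_i)}+\frac{\beta_i\,y_i^j}{G'(x_i)(t-x_i)}\Big)+O(\gamma^2).
\end{equation}

We now interpret \eqref{glue} for $\gamma\ne0$. For $i>g$ it says that $\phi$ is regular at $x_i$ and has at most a simple pole at $y_i$, with residue $\gamma\alpha_i\phi(x_i)$ in $z$. This is a soliton condition.

For $i\le g$, equation \eqref{handle} with $|z|<r$ defines an annulus that covers the disc twice. Replace the two discs by this annulus, attaching the sheet $\eta=\eta_i$ around $x_i$ and the sheet $\eta=1/(\alpha_i\beta_i\eta_i)$ around $y_i$. This produces a surface of genus $g$ on which $\ld$ has a single pole, of order $N$. A holomorphic function on the annulus is uniquely of the form $F=\chi_{x_i}(z)+\beta_i\eta\,\chi_{y_i}(z)$. Then \eqref{glue} reads $\phi=F$ at one end and $\phi=\alpha_i\eta_iF$ at the other. So $\phi$ is a section of the line bundle $\mathcal N$ with these transition functions.

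Unique solvability with the solitons omitted gives $h^0(\mathcal N(j\infty))=j+1$ for $j\ge-1$. Hence $\mathcal N(-\infty)\cong\cL_{\xi_0}$ for some $\xi_0$. The two trivialisations at $\infty$ give the same leading terms up to a constant. The point $(\phi_j/\phi_0)\in\cJ$ is close to $f^0$, so it lies in $\cJ^\circ$ both without and with the solitons. These two facts say that $\theta(\xi)\neq0$ and $\tau\ne0$ on the rectangle. The point therefore belongs to $\mathcal Z_{g,K}$.

Finally, let $G$ and the monic basis also vary linearly with $\gamma$. By \eqref{first}, the velocity is \eqref{Psi} after a rescaling of the $\alpha_i$ and $\beta_i$.\epf

\subsection{Density of the velocities}

The next lemma is an instance of Terracini's method for secant varieties \cite{Te}.

\paragraph{Lemma 5.2:} \textit{If $3g+2K\ge d$, the vectors \eqref{Psi} are Zariski dense in the tangent space.}

\pf It suffices to find values of the parameters at which the differential of $\Psi$ is surjective. A covector at $f^0$ is a polynomial $\Xi(t,t')=\sum_{j<N}\Xi_j(t)\,t'^j$ with $\deg\Xi_j<s$ and $\Xi(t,t)\equiv0\bmod\pi$. It acts by
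\[
\Xi[\dot\phi]=\sum_{t=p,q}{\rm res}\ \frac{\sum_j\Xi_j(t)\dot\phi_j(t)}{\pi(t)}\,dt .
\]

Suppose that $\Xi$ annihilates $\mathcal T_0$. The changes of basis give $\Xi_j/\pi=O(t^{-j-1})$, so $\Xi$ has total degree at most $s-1$. Hence $\Xi(t,t)=0$, and $\Xi=(t-t')\Theta$ with $\deg\Theta\le s-2$. The changes of $G$ give
\[
\sum_{t=p,q}{\rm res}\ \frac{\Theta(t,t)\,\dot G(t)}{G'(t)\,\pi(t)}\,dt=0 .
\]
There is no residue at infinity, and $\dot G$ takes arbitrary values at the $N-1$ zeros of $G'$. It follows that $\Theta(t,t)=G'(t)\,r(t)$ for a polynomial $r$. Since $D(t,t)=G'(t)$, we can write
\[
\Theta=r(t)D+(t-t')F,\qquad\deg F\le s-3 .
\]
Thus $\Xi=(t-t')^2F$ on $\cD$, and the residue theorem gives
\begin{equation}\label{pair}
\Xi[\Upsilon(x,y)]=F(y,x).
\end{equation}
If $F$ vanishes on $\cD$, then $D$ divides $\Theta$. As $\Theta$ has degree at most $N-2$ in $t'$, this forces $\Xi=0$.

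Let $\cP$ be the space of restrictions to $\cD$ of polynomials of degree at most $s-3$. Its dimension is $\binom{s-1}2-\binom{s-N}2=d$. The interchange of $t$ and $t'$ splits it into even and odd parts, $\cP=\cP_+\oplus\cP_-$, of dimensions $d_\pm$. We write $F=F_++F_-$ accordingly. Let $\cP'$ be the even part in degree at most $s-4$. Then $\cP_-=(t-t')\cP'$. Also $\cP_+$ is spanned by $\cP'$, $(t+t')\cP'$ and at most one power of $tt'$. Hence
\begin{equation}\label{bal}
d_-\le d_+\le2d_-+1 .
\end{equation}

Now take $\alpha_i=1$ and $\beta_i=\pm1$, and let $\Xi$ annihilate the image of the differential of $\Psi$. By \eqref{pair}, $F\in\cP$ satisfies the following conditions at the point $(y_i,x_i)$ of $\cD$.
\begin{itemize}
\item For $i\le g$, both $F_+$ and $F_-$ vanish, and the one selected by the sign of $\beta_i$ vanishes doubly.
\item For $i>g$, $F$ vanishes doubly.
\end{itemize}
Consider a space of functions of dimension $e$ on an irreducible curve. Vanishing at a general point lowers its dimension by $\min(e,1)$. Double vanishing lowers it by $\min(e,2)$, because the Wronskian of two independent functions is not identically zero.

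Choose the points one after another in general position. For $i\le g$, put the double zero on the larger of the two remaining summands. If their dimensions are $e_1\ge e_2$, then initially $e_1\le2e_2+2$ by \eqref{bal}. If $e_1\ge2$ and $e_2\ge1$, the new dimensions are $e_1-2$ and $e_2-1$, and after reordering they satisfy the same inequality. Otherwise $(e_1,e_2)$ is one of $(0,0)$, $(1,0)$, $(2,0)$, $(1,1)$, and the new space is zero.

So each of the first $g$ points lowers the dimension by $3$, and each of the other $K$ points lowers it by $2$, until it reaches zero. Since $3g+2K\ge d$, we get $F=0$ on $\cD$, and hence $\Xi=0$.\epf

\noindent{\bf End of the proof of Theorem 5.1:} Suppose that a nonzero polynomial vanishes on $\mathcal Z_{g,K}$. By Lemma 5.1, its lowest nonzero homogeneous part at $f^0$ vanishes on all the vectors \eqref{Psi}. If $3g+2K\ge d$, this contradicts Lemma 5.2. So $\mathcal Z_{g,K}$ is dense, and being constructible it contains a dense open set.\epf

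\section{Explicit examples in genus one}

On a torus with $\infty=0$, the function $\ld$ of section 3 is any combination of $1,\wp,\dots,\wp^{(N-2)}$ with nonzero last coefficient. This is the unfolding proposed in the conclusions of \cite{NSZ}. Put $\Phi_\xi(x)=\sigma(x+\xi)/(\sigma(x)\sigma(\xi))$. The arguments of section 3 apply unchanged with $\sigma(\xi)$, $\Phi_\xi(x-y)$ and $\Phi_\dd(-x)$ in place of $\theta(\xi)$, $S_\xi(x,y)$ and $e_\dd(x)$, once $x$ is scaled so that $k\sim-1/x$. With $\xi=\xi_0+n\dd+m\ven$, the elliptic $K$-soliton solution of any rank has
\begin{equation}\label{elltau}
\tau=\sigma(\xi)\det\Big(\delta_{ij}+c_j\,\frac{\rho(x_i)}{\rho(y_j)}\,\Phi_\xi(x_i-y_j)\Big)_{i,j=1}^K,\qquad\ld(x_i)=\ld(y_i),
\end{equation}
where $\rho(x)=\Phi_\dd(-x)^n\,\Phi_\ven(-x)^m$.

For $N=3$ we have $\ld=\frac12\wp'+c\,\wp+c_0$ and $k=-1/x+c/3+O(x)$. The seed \eqref{seed} becomes
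\begin{equation}\label{ellseed}
u=n\zeta(\dd)+m\zeta(\ven)-\zeta(\xi)-\frac c3(n+m),\qquad
P-Q=\tfrac12\big(\wp'(\dd)-\wp'(\ven)\big)+c\big(\wp(\dd)-\wp(\ven)\big).
\end{equation}
The elliptic cube roots of unity of \cite{NSZ} correspond to $c=0$.

In this rank $d=2s-5$. For $a+b\ge4$, Theorem 5.1 says that \eqref{elltau} gives the generic solution on the rectangle exactly when $K\ge a+b-4$. On the nine-point stencil of \eqref{BSQ}, where $a=b=2$, the generic solution is therefore gauge equivalent to the seed \eqref{ellseed} itself. The dimension count is an equality in this case, so the subfamily $c=0$ does not suffice.

\section{Conclusions}

The elliptic solutions of the lattice BSQ systems are the case $(N,g)=(3,1)$ of a scheme that works in all ranks and genera. Its determinantal form contains, up to gauge, every nondegenerate periodic solution. On a rectangle, each handle supplies three effective parameters and each soliton two, until the solution space is filled.

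Several questions are not settled here. All solutions are complex, and we have not studied reality, boundedness or inverse scattering on these backgrounds. Theorem 5.1 does not describe the exceptional solutions. It also concerns only the family of section 3, and the corresponding count for coverings with several poles remains to be done. Finally, for composite $N$, Theorem 4.1 leaves out non-scalar matrices $R$ without simple eigenvalues, which should lead to vector bundles of higher rank.

\subsection*{Appendix A: Formulae for theta functions}

The following facts can be found in \cite{Fay}. Fix a canonical homology basis of $\cC$. Let $\theta$ be the Riemann theta function and $\cA$ the Abel map, based at $\infty$ in section 3. Let $E(x,y)$ be the prime form, with its sign chosen so that in a local coordinate
\[
E(x,y)\sqrt{dx}\sqrt{dy}=(x-y)\big(1+O((x-y)^2)\big).
\]
Lifts of all marked points to the universal cover are fixed once and for all. For $\xi\in\CC^g$, let $\cL_\xi$ be the bundle of half-differentials with multipliers $1$ and $e^{-2\pi i\xi_j}$ along the $j$-th pair of cycles.
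\begin{itemize}
\item Every line bundle of degree $g-1$ is isomorphic to some $\cL_\xi$, and $H^0(\cL_\xi)=0$ if and only if $\theta(\xi)\ne0$.
\item In that case the Szeg\H{o} kernel
\[
S_\xi(x,y)=\frac{\theta(\xi+\cA(x)-\cA(y))}{\theta(\xi)\,E(x,y)}
\]
is, in $x$, a section of $\cL_\xi$ whose only pole is simple, at $x=y$, with residue $1$.
\item For a divisor $\mathsf d=\sum n_iz_i$ of degree zero, multiplication by $E(x,\mathsf d):=\prod E(x,z_i)^{n_i}$ identifies $\cL_{\xi+\cA(\mathsf d)}$ with $\cL_\xi(-\mathsf d)$.
\end{itemize}
For $g=0$ one has $\theta=1$ and $S(x,y)=\sqrt{dx}\sqrt{dy}/(x-y)$.

\end{document}
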